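# Mean-payoff pushdown games: exact values with one stack symbol, no approximation with two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Velner proved that the threshold problem for mean-payoff pushdown games is undecidable. We determine what can be computed about the values of these games. With one stack symbol, that is, for one-counter games with zero tests, the value is rational and exactly computable, and both players have optimal strategies. With two stack symbols, the values are exactly the reals that are the lower limit of a computable sequence of rationals. Even for weights in {0,1}, they cannot be approximated within any fixed error below 1/2, and an oracle for the halting problem does not help. The positive result rests on a structure theorem for min–max equations on periodic strips, whose bounds do not depend on the weights.

## 1. Introduction

A *pushdown game* $G$ has a finite set $Q$ of states, each owned by Max or Min, a finite stack alphabet $\Gamma$, and an extra bottom symbol $\bot$ that is never pushed or popped. The available moves depend on the state and the top symbol. A move changes the state, may push or pop one symbol, and has an integer weight in $[-W,W]$. Every configuration has a move. Play starts in $(q_0,\bot)$, and strategies may use the whole history. Max maximises
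$$\mathrm{MP}=\liminf_{t\to\infty}\ (w_1+\dots+w_t)/t .$$
By Borel determinacy the game has a value $\mathrm{val}(G)$. The limsup variant is obtained by swapping the players and negating the weights. If $|\Gamma|=1$, then $G$ is a *one-counter game*.

### Previous results

On finite graphs, values are rational and computable [EM79]. Chatterjee and Velner [CV17] solved one-player pushdown games in polynomial time. For two players they proved it undecidable whether Max can ensure $\mathrm{MP}>0$, or $\mathrm{MP}\ge0$, also under finite-memory and bounded-stack restrictions. Their reduction, from weighted automata, gives no gap. Indeed, the related joint spectral radius of tropical matrices is uncomputable exactly but *can* be approximated [CD13, DGM17]. Inapproximability was known for recursive models with chance moves [EY15].

Abdulla et al. [A+14] proved that one-counter *energy* games have semilinear winning sets and a decidable fixed initial credit problem, whereas pushdown energy games are undecidable. This does not settle one-counter mean-payoff games, because a player may achieve mean payoff 0 although no finite credit suffices [CV17, Example 1]. Bouyer et al. [B+17] solved a special family of one-counter mean-payoff games, in which the weight is the counter value.

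To my knowledge, both the decidability of one-counter mean-payoff games and the approximability of pushdown values were open. We settle both.

### New results

**Theorem 1.** The value of a one-counter game is rational, and an algorithm computes it exactly. Both players have optimal strategies. Hence, for rational $r$, it is decidable whether Max can ensure $\mathrm{MP}\ge r$ and whether he can ensure $\mathrm{MP}>r$. The same holds for limsup.

No complexity bound is claimed for this algorithm.

**Theorem 2.**

(a) A real number is the value of a pushdown game if and only if it equals $\liminf_j q_j$ for a computable sequence of rationals. Two stack symbols suffice.

(b) Given a rational $0<\delta<1/2$ and a program for a sequence of rationals $q_j\in[\delta,1-\delta]$, one can construct a game with $|\Gamma|=2$, weights in $\{0,1\}$, and value $\liminf_j q_j$.

(c) For nondecreasing sequences there is such a construction whose value is $\lim_j q_j$ under both liminf and limsup payoffs, and also when Max must use finite memory or keep the stack bounded.

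**Corollary 3.**

(i) For every rational $0<\delta<1/2$, it is $\Sigma^0_2$-hard to distinguish value $1-\delta$ from value $\delta$ in games with weights in $\{0,1\}$. So no algorithm, even with a halting oracle, guarantees any fixed error below the trivial $1/2$.

(ii) Deciding whether Max can ensure $\mathrm{MP}>r$ is $\Sigma^0_2$-complete. Deciding $\mathrm{val}(G)\ge r$ is $\Pi^0_3$-complete.

(iii) Some fixed game with weights in $\{0,1\}$ has Chaitin's $\Omega$ as its value.

### Tools

We use the decidability of Presburger arithmetic and of the real field, the effective equivalence of Presburger-definable and semilinear sets, and three classical theorems.

* **Parikh [P66].** The letter counts of the words in a regular language form an effectively semilinear set.
* **Morse–Hedlund [MH38].** A bi-infinite word over a finite alphabet with a bounded number of factors of each length is periodic.
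* **Weller, Nussbaum** ([N90]; see [LN12, Ch. 4]). Let $X$ be a compact subset of a finite-dimensional space with a polyhedral norm, and let $f:X\to X$ be nonexpansive. For each $x\in X$ there is $h\ge1$ such that $(f^{jh}(x))_j$ converges.

## 2. Reduction to energy tasks

For real $\lambda$, the *gain* of a finite path is its weight minus $\lambda$ times its length. We use sets of return states, as in Walukiewicz [W01] and Serre [S03].

For $R\subseteq Q$, consider plays from a one-symbol stack that end if this symbol is popped. Such an *exit* is winning for Max if its state is in $R$, and losing otherwise.

A *table* $\tau$ assigns a set $\tau(\gamma,R)\subseteq Q$ to each $\gamma\in\Gamma\cup\{\bot\}$ and $R\subseteq Q$. Extend it to stacks, written with the top on the right, by $\tau(\varepsilon,R)=R$ and $\tau(\alpha\gamma,R)=\tau(\gamma,\tau(\alpha,R))$. Put
$$U(\tau,R)=\{(q,\alpha):q\in\tau(\alpha,R)\}.$$

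A *task* $T=(\tau,q,\gamma,R)$ is *feasible at $\lambda$* if Max has a credit $C$ and a strategy from $(q,\gamma)$ with the following property. Up to the first visit to $U(\tau,R)$, or forever if there is none, the gain stays at least $-C$ and no losing exit occurs. Feasibility is downward closed in $\lambda$. Let $\theta(T)\in[-\infty,\infty]$ be the supremum of the feasible $\lambda$. There are finitely many tasks.

*Saturation at $\lambda$* starts from the empty table. It adds $q$ to $\tau(\gamma,R)$ whenever $(\tau,q,\gamma,R)$ is feasible, until nothing changes.

**Lemma 4.** If a sequence of feasible additions puts $q_0$ into $\tau(\bot,\emptyset)$, then $\mathrm{val}(G)\ge\lambda$. If saturation ends without doing so, then $\mathrm{val}(G)\le\lambda$. Min has an optimal strategy.

*Proof.* Call a table *$\lambda$-sound* if, whenever $q\in\tau(\gamma,R)$, Max can force from $(q,\gamma)$ either $\mathrm{MP}\ge\lambda$ or an exit in $R$. By induction on stack height, he can then do so from all of $U(\tau,R)$. Since MP ignores finite prefixes, feasible additions preserve soundness. This proves the first claim.

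Now let $\tau$ be saturated and $U=U(\tau,\emptyset)$. We claim that from any $(q,\alpha\gamma)\notin U$, and for any $C$, Min can force a gain below $-C$ while staying outside $U$.

Put $R=\tau(\alpha,\emptyset)$. The task $(\tau,q,\gamma,R)$ is infeasible, and $(q',\alpha\beta)\in U$ iff $(q',\beta)\in U(\tau,R)$. Apply determinacy to the safety game with credit $C+W+|\lambda|$. It follows that Min can force, before entering $U$, either a gain below $-C$ or a configuration $(q',\alpha)\notin U$. In the second case she continues by induction on height, with a new constant. This proves the claim. Repeating it makes the total gain negative infinitely often, so $\mathrm{MP}\le\lambda$.

For $\lambda>\mathrm{val}(G)$, saturation omits $q_0$ from $\tau(\bot,\emptyset)$. A single table arises for some sequence $\lambda_k\downarrow\mathrm{val}(G)$. Min stays outside its set $U$ and, in her $k$-th phase, brings the average of the play below $\lambda_k$. This strategy is optimal. ∎

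**Lemma 5.** The relation $\mathrm{val}(G)>r$ is $\Sigma^0_2$, and $\mathrm{val}(G)$ is the lower limit of a computable sequence of rationals.

*Proof.* A *candidate* consists of a rational $\lambda$, an integer credit, and a sequence of additions putting $q_0$ into $\tau(\bot,\emptyset)$. It is *true* if all its tasks are feasible at $\lambda$ with that credit. By König's lemma, false candidates can be enumerated. By Lemma 4, $\mathrm{val}(G)$ is the supremum of $\lambda$ over true candidates. This gives the first claim.

Number the candidates, and refute each false candidate $i$ at exactly one stage $j>i$. Let $i(j)$ be the least candidate refuted at stage $j$, or $j$ if there is none. Then $i(j)\to\infty$. Let $q_j$ be the maximum of $-W$ and the values $\lambda$ of the still unrefuted candidates below $i(j)$.

Every true candidate is eventually counted, so $\liminf q_j\ge\mathrm{val}(G)$. Infinitely many $j$ satisfy $i(j)\le i(j')$ for all $j'\ge j$. At these stages only true candidates are counted, so $q_j\le\mathrm{val}(G)$. ∎

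## 3. Min–max equations on strips

A *strip* is a locally finite directed graph with the following structure.

* Its nodes are partitioned into finite *levels* indexed by $\mathbb Z$, and each node is labelled min or max.
* Each edge $e$ changes the level by a *displacement* $d(e)\in\{-1,0,1\}$.
* A given label-preserving automorphism raises all levels by some $p_0\ge1$.

All periods $p$ below are multiples of $p_0$, and $v+p$, $e+p$ denote translates. The *width* is the largest size of a level.

A *solution* on a finite interval $I$ of levels consists of $p_0$-periodic real edge costs $c$ and a real function $x$ on the nodes of $I$, subject to two conditions.

1. At each node $v$ of an interior level, $x(v)$ is the minimum or maximum, according to its label, of $c(e)+x(v')$ over the edges $e:v\to v'$. Edges attaining it are *tight*.
2. The tight edges form no cycle.

An interval $J$ of interior levels is *$p$-regular* if, whenever the sources of $e$ and $e+p$ lie in $J$, both edges are tight or neither is.

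**Theorem 6.** From a strip one can compute $N$ and $p$ such that the interior of every solution splits into at most $N$ intervals that are $p$-regular.

The bounds do not depend on $c$, $x$ or $I$. Call an interval *tame* if it splits in this way with bounds computable from the strip and from any periods already fixed. Intervals of bounded length are tame, and so are unions of boundedly many tame intervals.

We prove the theorem by induction on the width; width 0 is trivial. Write $D_p(v)=x(v+p)-x(v)$.

**Lemma 7 (maximum principle).** On any interval of levels where $D_p$ is defined, it attains its maximum and its minimum on the two end levels.

*Proof.* Let $v$ be a maximiser on an inner level. If $v$ is a max node, choose $e:v\to v'$ with $e+p$ tight. If it is a min node, choose $e$ tight. In both cases $D_p(v)\le D_p(v')$. Equality must hold, and it forces $e$ to be tight. So tight edges lead from $v$ through maximisers, and by acyclicity they reach an end level. The minimum is symmetric. ∎

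For a period $p$, let $m$ be the number of node classes modulo $p$. Put $P=m!\,p$ and $\mu=10m^2P$. A *$p$-window* is a $p$-regular interval of $3\mu$ levels.

Consider a $p$-regular interval at least this long. Its *pattern* is the finite graph of its tight edges modulo $p$. Its *core* is obtained by deleting $\mu$ levels at each end.

**Lemma 8.**

(a) Every cycle $C$ of the pattern has $d(C)\neq0$, and the sign of $d(C)$ is constant within each strongly connected component.

(b) For $v$ in the core, $D_P(v)=P\,s(v)$, where $s(v)=-c(C)/d(C)$ for every simple pattern cycle $C$ reachable from the class of $v$.

We call $s(v)$ the *slope* of $v$.

*Proof.* (a) It suffices to treat simple cycles. One of displacement zero, or two of opposite signs in one component, would give a nonempty closed pattern walk of displacement zero and length at most $4m^2$. This lifts to a closed tight walk, contradicting condition 2.

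(b) Inside the regular interval, $D_P$ is constant along tight edges. Walk from $v$ to $C$ and go around it $P/|d(C)|$ times; this is an integer because $|d(C)|\le m$. Summing the tight equations around the cycle gives the formula. The walk and its translate by $P$ stay in the interval. ∎

**Lemma 9.** Assume Theorem 6 for narrower strips. If two $p$-windows of a solution have the same pattern, then the smallest interval containing both is tame.

*Proof.* We may assume the windows are disjoint. They have the same slopes; let $s$ be the largest. Subtract $sn$ from $x$ on level $n$, and add $s\,d(e)$ to $c(e)$. This preserves tightness and makes the largest slope 0. By Lemmas 7 and 8,
$$x(v+P)\le x(v)\quad\text{from the lower core through the upper core.}\tag{1}$$

*Step 1: $x$ is $P$-periodic on a periodic set that meets every level.*

View the pattern modulo $P$. Let $A$ be a strongly connected component of slope 0 that no pattern edge leaves. It contains a cycle of nonzero displacement, so it meets every level. Its cycles all go up or all go down. Reversing the levels, negating $c$ and $x$, and swapping min with max preserves slopes, so we may assume they go down. An infinite pattern walk in $A$ then rises fewer than $m$ levels above its start and descends without bound.

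Let $B$ be the $P$ levels just beneath the top level of the upper core. Let $z$ be the $P$-periodic function equal to $x$ on $B$. By (1), $x\ge z$ from the lower core up to $B$. In the upper core, $x=z$ on $A$. Hence $z(v)=c(e)+z(v')$ for every pattern edge in $A$.

Suppose $v\in A$ lies above the lower core and below $B$, and $x(v)=z(v)$. We show that some pattern edge $e:v\to v'$ has $x(v')=z(v')$.

* If $v$ is a max node, take any pattern edge. Then $c(e)+z(v')=x(v)\ge c(e)+x(v')$, so $x(v')=z(v')$.
* If $v$ is a min node, take a tight edge. Then $z(v)=c(e)+x(v')\ge c(e)+z(v')\ge z(v)$, where the last inequality comes from the translate of $e$ that ends in $B$. Equality holds throughout, so $e$ is a pattern edge and $x(v')=z(v')$.

Start in $A$ on the bottom level of the upper core and follow these edges. We reach a node of $A$ in the lower core at which $x=z$. In that core, $x-z$ is $P$-periodic on $A$ and constant along pattern edges, so it vanishes on $A$. By (1), $x=z$ on $A$ everywhere between the cores.

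*Step 2: any interval that satisfies (1) and has such a set $A$ is tame.*

Use induction on the number of classes modulo $P$ outside $A$. Consider an edge $e:v\to v'$ with exactly one endpoint in $A$. Its slack $x(v)-c(e)-x(v')$ is monotone along its translates by $P$. Make boundedly many cuts so that, on each piece, each such edge class is always tight or never tight.

If one is always tight on a piece, then $x$ is also $P$-periodic on the class of its other endpoint. Add that class to $A$ and use induction.

If none is tight, then $x$ restricts to a solution on the complement of $A$. This is a narrower strip, one of finitely many, so Theorem 6 applies to it. Tightness inside $A$ is $P$-periodic, so the piece is tame. Boundedly many levels near each cut are treated as separate pieces. ∎

**Lemma 10.** Assume Theorem 6 for widths below $k$. For a strip of width at most $k$, one can compute $L$ such that every solution on $L$ levels contains a $p$-window for some $p$.

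*Proof.* For fixed $L$ the assertion is a sentence of real arithmetic, so it suffices to show that $L$ exists. We prove:

> (†) For any sequence of solutions $(c_i,x_i)$ on a strip of width at most $k$, with lengths tending to infinity, there is $p$ such that they contain arbitrarily long $p$-regular intervals.

The proof is by induction on the dimension of the span of the $c_i$, simultaneously for all such strips. We pass to subsequences, translate, and add constants to the $x_i$ freely. By scaling, we may assume one of the following.

* All $c_i=0$, and distinct values of $x_i$ differ by at least $i$.
* $\|c_i\|_\infty=1$, $c_i\to c_\infty$, and $c_i(e_0)=c_\infty(e_0)=\pm1$ for a fixed edge $e_0$.

A *block* is a set of levels $[jp_0,(j+1)p_0)$. Consider the differences of $x_i$ between nodes on equal or adjacent levels, within the middle third of its interval.

*Case 1: these differences are unbounded.* Translate so that the intervals exhaust $\mathbb Z$ and the difference diverges at a fixed pair of nodes. Arrange that every difference $x_i(v)-x_i(v')$ converges in $[-\infty,\infty]$, and that the tightness of each edge stabilises. Put two nodes in the same *cluster* if their limiting difference is finite. There are at least two clusters.

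Eventually tight edges stay within clusters and form no cycle. So each cluster contains an infinite simple path, and meets all sufficiently high levels or all sufficiently low levels. Hence there are at most $2k$ clusters.

Form the bi-infinite word whose $j$-th letter records the cluster of each node in block $j$. By Lemma 7, two factors of equal length with the same first letter and the same last letter are equal. By Morse–Hedlund the word is periodic.

So every cluster is periodic and meets every level, and therefore has width below $k$. On growing intervals, $x_i$ restricts to a solution on each cluster and has no tight edge between clusters. Theorem 6 for the clusters gives (†).

*Case 2: the differences are bounded.* If $c_i=0$, then for large $i$ the function $x_i$ is constant on the middle third, all edges there are tight, and we are done.

Otherwise, arrange that $x_i$ converges pointwise to a function $y$ on the whole strip. It satisfies the equations for $c_\infty$ and inherits the conclusion of Lemma 7. Let $Y_j$ be its vector of values on block $j$.

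For fixed $h$, the bounded sequence $a_j=\max(Y_{j+h}-Y_j)$ satisfies $a_j\le\max(a_{j'},a_{j''})$ whenever $j'<j<j''$. So it converges as $j\to\infty$. The same holds for $\min(Y_{j+h}-Y_j)$.

Let $u$ be a pointwise limit of normalised translates of $y$ towards $+\infty$, with block vectors $U_j$. For every $h$, both $\max(U_{j+h}-U_j)$ and $\min(U_{j+h}-U_j)$ are independent of $j$. By a diagonal choice of translations, we may assume $x_i\to u$.

Work modulo constant vectors, with the polyhedral norm $\max-\min$. The set $\{U_j\}$ is bounded, and $U_j\mapsto U_{j+1}$ extends to an isometry of its closure. By Weller–Nussbaum, $(U_{jh})_j$ converges for some $h$. Its consecutive distances are all equal, so they are 0. Thus $D_{hp_0}$ is constant for $u$, and the edges tight for $(c_\infty,u)$ form a strip $S'$ of period $hp_0$ on the same nodes.

On growing intervals, every edge tight for $(c_i,x_i)$ belongs to $S'$. There $(c_i-c_\infty,\ x_i-u)$ is a solution on $S'$ with exactly the same tight edges. The vectors $c_i-c_\infty$ lie in the span of the $c_i$ and vanish at $e_0$, so they span a smaller space. Induction gives (†). ∎

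*Proof of Theorem 6.* The *type* of a window is its period $p\le L$ together with its pattern. There are boundedly many types. Start at the bottom of the solution. By Lemma 10, a window occurs within the next $L$ levels. Jump to the end of the last window of the same type. By Lemma 9, the interval passed is tame. Repeat until fewer than $L$ levels remain. No type is used twice. ∎

## 4. One-counter games: proof of Theorem 1

Fix a task of a one-counter game, with target set $U$ and threshold $\theta$. Write configurations as $(q,n)$, where $n$ is the stack height.

Let $f_\lambda(v)\in[0,\infty]$ be the least credit that suffices from $v$. As usual for energy games, $f_\lambda$ is the least function that is $0$ on $U$, is $\infty$ at losing exits, and elsewhere satisfies
$$f(v)\ \ge\ \max\Big(0,\ \operatorname*{opt}_{v\xrightarrow{w}v'}\big(\lambda-w+f(v')\big)\Big).\tag{2}$$
Here opt is min at Max's configurations and max at Min's. Equality holds for $f_\lambda$, and Max attains these credits by choosing minimising moves.

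Let $U_n$ and $F_n$ be the sets of states at height $n$ that lie in $U$, respectively have finite credit. For $n\ge1$, the pair $(U_{n+1},F_{n+1})$ is a function of $(U_n,F_n)$ that does not depend on $n$. Indeed, finite credit at height $n+1$ means finite credit for playing forever, reaching $U$, or first returning to height $n$ in a state of $F_n$. So these pairs are ultimately periodic, with preperiod and period bounded independently of $\lambda$ (compare [A+14]).

Build a graph $H_\lambda$ as follows.

* Each height $n$ has a *floor* node $o_n$, with an edge of cost 0 to $o_{n-1}$ if $n>0$.
* Each configuration $v$ of finite credit has an edge of cost 0 to the floor node at its height.
* If $v\notin U$, it also has an edge of cost 0 to a new node $v^\circ$ at the same height. Each move $v\xrightarrow{w}v'$ to a configuration of finite credit gives an edge $v^\circ\to v'$ of cost $\lambda-w$.

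The node $v^\circ$ is labelled by opt, and all other nodes are max nodes. Extend $f_\lambda$ to a function $x$ that is $0$ on the floor and equals the opt term of (2) at $v^\circ$. Then $x$ satisfies the min–max equations of $H_\lambda$. It is the least function vanishing on the floor that satisfies them with "$\ge$".

Above a bounded height, $H_\lambda$ agrees with a strip from a computable finite list. For *irrational* $\lambda$ no cycle has cost zero, so no cycle is tight. Apply Theorem 6 to longer and longer intervals, using greedy partitions. For computable $N$ and $p$, and all irrational $\lambda$, the heights split into at most $N$ *pieces* that are $p$-regular. Low heights count as single pieces, and the last piece is infinite.

A positional strategy of Max is an infinite word whose $n$-th letter lists his choices at height $n$. Choosing the first minimising move gives the following.

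**Lemma 11.** One can compute finitely many families of strategies
$$u_0v_1^{n_1}u_1\cdots v_N^{n_N}u_Nv^\omega\qquad(\mathbf n\in\mathbb N^N),$$
with fixed finite words $u_i,v_i,v$, such that whenever the task is feasible at an irrational $\lambda$, a strategy in one of the families witnesses this. ∎

A *system* is a finite list of pairs $(w_j(t),\ell_j(t))$ of integer-valued affine functions of $t\in\mathbb N^d$, with $\ell_j\ge1$ and $|w_j|\le W\ell_j$.

**Lemma 12.** The strategies in these families that avoid losing exits can be effectively parametrised by finitely many systems and their vectors $t$. The strategy with parameter $t$ witnesses feasibility at a real $\lambda$ if and only if $w_j(t)\ge\lambda\ell_j(t)$ for all $j$.

*Proof.* Fix a family, and stop plays at $U$. Every path decomposes into a simple path and simple cycles. So a strategy is a witness exactly when three conditions hold:

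1. no losing exit is reachable;
2. every reachable simple cycle has nonnegative gain;
3. the gains of simple paths from the start are bounded below.

A simple path, or a simple path followed by a move that closes a cycle, visits each height at most $|Q|+1$ times. A finite automaton can therefore guess it by crossing sequences while reading a prefix of the strategy word that extends past $u_N$. By Parikh's theorem, the sets of triples $(\mathbf n,\text{weight},\text{length})$ of the cycles in 2 and of the paths in 3 are effectively semilinear. So is the set of $\mathbf n$ satisfying 1.

Consider a linear component $b+\sum_i m_ig_i$ that contains a triple over $\mathbf n$. Each nonzero generator of the form $(\mathbf 0,w,\ell)$ imposes the necessary condition $w\ge\lambda\ell$. Given $\mathbf n$, the vector $(m_i)$ of the remaining coefficients ranges over a finite set. For paths, these conditions are therefore also sufficient. For cycles, we must in addition require nonnegative gain at the vertices of the convex hull of that finite set.

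There is a computable $K$ such that, at each vertex, the generators with $m_i>K$ have linearly independent $\mathbf n$-parts. Otherwise a bounded integer dependence could be both added and subtracted. Fixing the small coefficients and solving for the large ones shows that every vertex is given by one of finitely many rational affine functions of $\mathbf n$. Each function yields a nonnegative integer solution for a semilinear set of $\mathbf n$, and then gives the weight and length of an actual cycle.

Cover the vectors $\mathbf n$ satisfying 1 by finitely many linear sets on which it is constant which components and functions apply. Parametrise each linear set by $\mathbb N^d$. ∎

Since irrationals are dense,
$$\theta=\max_{\text{systems}}\ \sup_{t\in\mathbb N^d}\ \min_j\ w_j(t)/\ell_j(t).\tag{3}$$

**Lemma 13.** If $\theta$ is finite, it is rational.

*Proof.* Suppose $\theta$ is irrational. Take irrational $\lambda_i\uparrow\theta$, with corresponding functions $x_i$. Passing to a subsequence, assume that the underlying graph and the number of pieces are fixed. Assume also that each piece either has constant length or is *long*: its length is infinite or tends to infinity, and its pattern is fixed. Use $m$ and $P$ as in Lemma 8. Below, $O(1)$ is uniform in $i$.

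Fix a height $a$ in the core of the first long piece. Let $M_i$ be the maximum of $x_i$ on heights at most $a$.

It suffices to show that $M_i$ is bounded. Then $\sup_i f_{\lambda_i}$ satisfies (2) at $\theta$ and is finite at the start, so the task is feasible at $\theta$. By Lemmas 11 and 12, some $t$ satisfies all $w_j(t)\ge\theta\ell_j(t)$. These finitely many inequalities are strict because $\theta$ is irrational. So they hold beyond $\theta$, a contradiction.

Suppose, then, that $M_i\to\infty$.

*Slopes are separated.* A simple pattern cycle with $\ell$ moves, weight $w$ and displacement $d$ has slope $(w-\lambda\ell)/d$. These are finitely many rational affine functions of $\lambda$. Distinct ones differ at $\theta$, and hence differ by at least some $\eta>0$ at $\lambda_i$ for large $i$. The function is strictly decreasing for an upward cycle and nondecreasing for a downward cycle. So upward and downward cycles have different slopes.

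*A starting node.* Follow tight edges from a node attaining $M_i$. The path is simple, and $x_i$ changes by $O(1)$ per step. So within $O(1)$ steps it reaches height $a+3m$ without meeting the floor. Its last stretch above $a+m$ contains an upward pattern cycle. We obtain a node $v$ of height in $(a+m,a+3m]$ that has the slope of an upward cycle and satisfies $x_i(v)\ge M_i-O(1)$.

*A path back down.* Above height $a$, call an edge $e:u\to u'$ *admissible* if $u$ is a max node and $e$ is tight, or if $u$ is a min node and $e+P$ is tight. Along admissible edges,
$$x_i(u)\le c(e)+x_i(u'),\qquad D_P(u')\le D_P(u),\tag{4}$$
and equality in the second inequality implies that $e$ is tight. In cores, the admissible edges are exactly the pattern edges.

Some admissible path leads from $v$ to height $a$. Suppose not. Then the set of admissibly reachable nodes contains no floor node. For fixed $i$, $D_P$ takes finitely many values, so let $Z$ consist of the reachable nodes that minimise it. All tight edges from max nodes of $Z$ stay in $Z$, and each min node of $Z$ has a tight edge into $Z$. Nonzero slacks are bounded away from zero, because in the last core they form finitely many arithmetic progressions. We can therefore lower $x_i$ slightly on $Z$ and keep all the "$\ge$" inequalities. This contradicts the minimality of $x_i$.

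Let $\pi$ be a simple admissible path from $v$ to its first visit to height $a$. By (4), $x_i(v)\le c(\pi)+M_i$, so $c(\pi)\ge-O(1)$.

*The cost of this path.* Since $\pi$ is simple, it has $O(1)$ nodes outside the cores of long pieces. The rest forms $h=O(1)$ segments. Segment $j$ has constant slope $s_j$ and ends at a height $n_j$. Let $n_0$ be the height of $v$.

Decomposing into cycles shows that segment $j$ costs $-s_j(n_j-n_{j-1})+O(1)$. By (4), $s_1\ge\dots\ge s_h$. Since $n_0$ and $n_h$ are $O(1)$, summation by parts gives
$$c(\pi)=-\sum_{j<h}(s_j-s_{j+1})\,n_j+O(1).$$

A segment of slope $s_1$ contains only upward cycles, so it descends fewer than $m$ levels. The first segment must therefore leave its core at the top. This is already a contradiction if that core is infinite; otherwise $n_1\to\infty$. As $\pi$ returns to height $a$, there is a first $j$ with $s_{j+1}<s_j$. For this $j$ we have $s_j-s_{j+1}\ge\eta$ and $n_j\ge n_1-O(1)$. Hence $c(\pi)\to-\infty$, a contradiction. ∎

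**Lemma 14.** The threshold $\theta$ is exactly computable.

*Proof.* By (3), $\theta=-\infty$ iff there is no system, and $\theta=\infty$ iff some system has an empty list. Otherwise, by Lemma 13, it suffices to decide $\theta>r$ and $\theta\ge r$ for rational $r$, and then to search through the rationals. The first question is a Presburger sentence.

For the second, fix a system and a set $Z$ of coordinates. Call $j$ *local* if $\ell_j$, and hence $w_j$, depends only on $Z$. Let $\hat w_j,\hat\ell_j$ be the linear parts in the other coordinates. The system's supremum is at least $r$ if and only if, for some $Z$, both of the following hold.

1. The local inequalities $w_j\ge r\ell_j$ have a common solution in natural numbers.
2. For every $\epsilon>0$, some positive real vector satisfies $\hat w_j\ge(r-\epsilon)\hat\ell_j$ for all nonlocal $j$.

For necessity, take a maximising sequence in which each coordinate is constant or tends to infinity, and let $Z$ be the set of constant coordinates. For sufficiency, scale up the vector in 2 and round it. In both directions, the bounded terms become negligible in the nonlocal ratios, since the coefficients of $\ell_j$ are nonnegative.

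Condition 1 is a Presburger sentence, and condition 2 is a sentence over the real field. ∎

**Lemma 15.** If the task is feasible at every $\lambda<r$, then Max can force a visit to $U$ or an infinite play with $\mathrm{MP}\ge r$.

*Proof.* Take irrational $\lambda_i\uparrow r$ with a common set of finite-credit configurations, and write $f_i=f_{\lambda_i}$. By Lemma 8 on the last piece, $f_i(q,n)$ differs from $s_i(q,n\bmod p)\,n$ by at most a constant depending on $i$. The slopes $s_i$ are bounded and nondecreasing in $i$, so they converge. Hence
$$f_{i+1}(q,n)\le f_i(q,n)+\eta_i n+C_i\qquad\text{with }\eta_i\to0 .$$

Max plays minimising moves for $f_i$, and switches from $f_i$ to $f_{i+1}$ at time $t_i$. While he uses $f_i$, the total weight minus $f_i$ increases by at least $\lambda_i$ per move. The switches up to time $t$ lose at most $\sum_{t_i\le t}(\eta_i(t_i+1)+C_i)$. This is $o(t)$ if the $t_i$ grow fast enough. Since $f_i\ge0$, we get $\mathrm{MP}\ge r$. ∎

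*Proof of Theorem 1.* Compute the thresholds of all tasks. The finite ones are rational and divide the real line into open intervals. On each interval the set of feasible tasks is constant and known, so we can run saturation. By Lemma 4, the value cannot lie inside an interval, and the outcome tells us on which side of the interval it lies. So the value is one of the thresholds, and we can find it.

Min has an optimal strategy by Lemma 4. For Max, a single sequence of additions puts $q_0$ into $\tau(\bot,\emptyset)$ for $\lambda$ arbitrarily close to $\mathrm{val}(G)$ from below. By Lemma 15, each of these additions preserves $\mathrm{val}(G)$-soundness. So Max can ensure $\mathrm{MP}\ge\mathrm{val}(G)$. The two threshold problems thus reduce to comparing $\mathrm{val}(G)$ with $r$. ∎

## 5. Two stack symbols: proof of Theorem 2

The stack lets one player place bets of any size, and such bets simulate a coin. This is the hedging principle of game-theoretic probability [SV01]. However, the bias of the coin depends on the threshold $\lambda$. We therefore need a computation that remains correct over a whole range of biases.

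Notation in this section is independent of Sections 3 and 4. Given $q_j\in[\delta,1-\delta]$, put $\alpha=\limsup q_j$. We build a game in which *Prover* maximises the limsup average against *Refuter*, and whose value is $\alpha$.

Let $K=\lceil4/\delta\rceil$. For $\lambda\in J=[\delta/2,1-\delta/2]$, put
$$a=K(1-\lambda)-\lambda,\qquad b=2\lambda,\qquad p=\frac a{a+b},\qquad \kappa=\frac{\log(1-p)}{\log p}.$$
Then $1\le a\le K$, and $\kappa(\lambda)$ is computable, continuous and strictly decreasing. Compute integers $g\ge2$ and $H\ge1$ such that, throughout $J$,
$$p,\ 1-p\ \ge\ 1/g,\qquad 1/H\le\kappa\le H,\qquad p^H\le\delta/(4Kg).\tag{5}$$

### 5.1 Computing with imprecise comparisons

Consider words over instructions $\mathrm{inc}(c)$, $\mathrm{reset}(c)$ and $\mathrm{test}(c,d)$, acting on finitely many registers that start at 0. Tests do not change registers. A word is *strict* at $\lambda$ if $c+H\le\kappa d$ at each $\mathrm{test}(c,d)$. It is *loose* if $c\le\kappa d+H$ at each test.

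**Lemma 16.** One can construct a finite automaton $\mathcal A$ with the following properties for all $\lambda\in J$.

* If $\lambda<\alpha$, it accepts infinitely many strict words.
* If $\lambda>\alpha$, it accepts only finitely many loose words.
* If $\lambda\ge q_j$ for all $j$, it accepts no loose word.

*Proof.* Put $y_j=j+1$, and compute an integer $x_j$ with $H<x_j-\kappa(q_j)y_j<H+2$. Construct a nondeterministic counter machine $\mathcal M$ that guesses $j$, computes deterministically, outputs $\mathrm{inc}(X)$ exactly $x_j$ times and $\mathrm{inc}(Y)$ exactly $y_j$ times, and accepts. Its counter operations are increments, decrements of positive counters, and zero tests. It has exactly one accepting computation for each $j$.

We describe $\mathcal A$ as the control graph of a nondeterministic program.

*Comparisons.* Each program variable $c$ has a companion register $c'$, maintained at $2H^2c$. Write $c\lesssim d$ for $\mathrm{test}(c,d')$, and $c\approx d$ for the two comparisons $c\lesssim d$ and $d\lesssim c$. Only positive variables will be compared. If $c\le d$, then $c\lesssim d$ is passed strictly. If it is passed loosely, then $c\le Fd$, where $F=3H^3$.

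*Loops.* To "repeat about $d$ times", reset a private loop variable, run the body one or more times while counting the iterations, and check that the count is $\approx d$.

*Multiplication.* Implement $c\leftarrow c\cdot d$ as follows:

> reset $h$; repeat about $c$ times {repeat about $d$ times {increment $h$}};
> reset $c$; repeat about $h$ times {increment $c$}.

The exact product can be obtained with all tests strict. In a loose word, the result is within a factor $F^3$ of the product.

*The program.* It sets $B$ to an arbitrary positive integer, $E$ to $F^9$, and $Z$ to 1. For each counter of $\mathcal M$ it has two variables $I$ and $D$, initially 1. It then follows a path in the control graph of $\mathcal M$. At each step it performs $Z\leftarrow Z\cdot E$ and the following action.

| Step of $\mathcal M$ | Action |
|---|---|
| increment | $I\leftarrow I\cdot B$ |
| decrement | $D\leftarrow D\cdot B$, then $D\lesssim I$ |
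| zero test | $I\lesssim D$ |
| output | the instruction being output |

At the accepting state it checks $Z\approx B$ and ends with $\mathrm{test}(X,Y)$.

*Loose words.* Suppose a loose accepted word follows a path of $T\ge1$ steps. At the end $F^{6T}\le Z\le F^{12T}$, so
$$F^{3T+1}<F^{6T-1}\le B\le F^{12T+1}.$$
After $i$ increments and $k$ decrements of a counter, $I/D$ is within a factor $F^{3T}$ of $B^{i-k}$. So $D\lesssim I$ forces $k\le i$, and $I\lesssim D$ forces $i\le k$. The path is therefore a genuine computation of $\mathcal M$, for some $j$.

The final test gives $x_j\le\kappa(\lambda)y_j+H$, and hence $\lambda<q_j$. For fixed $j$, the value $B$ and all loop counts are bounded, so there are only finitely many such words. This proves the last two properties.

*Strict words.* Computation $j$ can be simulated exactly with $B=F^{9T}$, and then all tests before the last are strict. If $\lambda<\alpha$, then $x_j+H\le\kappa(\lambda)y_j$ for infinitely many $j$. This proves the first property. ∎

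### 5.2 The game

Moves have weight 0 unless stated otherwise.

Prover *stakes* chips by pushing any number of them, one per move. Chips are later either *paid out*, by $K$ moves of weight 1 per chip, or *forfeited*, by one move of weight 0 per chip. Either way they are popped. Including its push, a chip yields gain $a$ if it is paid out and $-b$ if it is forfeited.

A *bet* has two continuations, *high* and *low*. Prover stakes $k\ge0$ chips. Refuter then chooses either high, with the chips forfeited, or low, with the chips paid out.

The game repeats the following *round*.

1. Prover stakes $n\ge0$ chips, called the *deposit*.
2. *Trials* are played above the deposit. Each has result $+$, $-$ or $0$. After result $0$ another trial starts.
3. The deposit is paid out after $+$ and forfeited after $-$.
4. *Refund.* Refuter pushes any number of symbols, by moves of weight 1. Each is then removed by $K$ moves of weight 0. The gain per symbol is $1-\lambda-K\lambda\le-1$.

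In a trial, Prover pushes a word accepted by $\mathcal A$, whose state is kept in the finite control. (Remove the states of $\mathcal A$ that cannot reach acceptance.) Let $L\ge1$ be the length of the word. The whole word is then popped, and Refuter has three options.

* **No challenge.** The result is $+$.
* **Challenge one $\mathrm{test}(c,d)$ as it is popped.** A bet is played, in which high leads to mode $c^+$ and low to mode $d^-$.
  * In mode $c^+$, each popped $\mathrm{inc}(c)$ triggers a bet. High stays in the mode, and low fixes the result $0$. Reaching $\mathrm{reset}(c)$ or the bottom of the word fixes the result $+$.
  * In mode $d^-$, each popped $\mathrm{inc}(d)$ triggers a bet. High fixes the result $0$, and low stays in the mode. Reaching $\mathrm{reset}(d)$ or the bottom fixes the result $-$.
* **Size challenge, declared before popping.** Every popped letter earns a *bonus* of $S$ moves of weight 1. Until the result is fixed, each letter also triggers $m$ bets, in which high fixes the result $0$ and low continues. If all bets go low, the result is $-$.

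Once the result is fixed, the trial has no further bets.

Two stack symbols suffice. Chips and refund symbols are 1s above a separator 0. Letters and the marker below a word are binary blocks of fixed length.

Call the moves that handle letters, separators and control *overhead*. They have weight 0. Choose $m$ with $(1-1/g)^m\le g^{-2}$. The overhead of a trial, together with the overhead of its round outside trials, is at most $C_0L$ moves, for a computable $C_0$ independent of $S$. Put $C=C_0+K(m+1)$ and $S=K(C+2)$.

For the analysis, fix $\lambda\in J$ and $\beta\in\{\lambda,2\lambda\}$. Give the results $+,0,-$ the *worths* $an,\ 0,\ -\beta n$. Once Refuter's option is fixed, let $V$ be the gain from the remaining bonus moves plus the expected worth of the result, computed as if each bet went high with probability $p$. Initially,
$$V_{\rm none}=an,\qquad V_{\rm test}=n\big(ap^{c+1}-\beta(1-p)p^{\kappa d}\big),\qquad V_{\rm size}=S(1-\lambda)L-\beta n(1-p)^{mL}.$$
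Here $c,d$ are the register values at the challenged test, and we used $(1-p)^d=p^{\kappa d}$.

At every bet $V_{\rm high}\ge V_{\rm low}$. Since $pb=(1-p)a$, every stake $k$ satisfies
$$V=p\,(V_{\rm high}-bk)+(1-p)(V_{\rm low}+ak).\tag{6}$$

**Lemma 17.** If $\lambda\in J$ and $\lambda<\alpha$, then Prover can ensure a limsup average of at least $\lambda$.

*Proof.* Take $\beta=2\lambda$, so that the worths of $+$ and $-$ equal the net gains of the deposit. Prover picks a strict word of large length $L$, deposits $n=g^{2L}$, and uses this word in every trial of the round. By (5) and $c<L$,
$$V_{\rm test}\ge np^c(1/g-2p^H)\ge g^L/2,\qquad V_{\rm size}\ge(C+2)L-2 .$$
So for large $L$, every option of Refuter has $V\ge CL$.

At each bet Prover stakes $\lfloor(V_{\rm high}-V_{\rm low})/(a+b)\rfloor$ chips. Without rounding, both brackets in (6) would equal $V$. Thus gain plus $V$ falls by at most $a\le K$ per bet, apart from overhead. There are at most $(m+1)L$ bets, so rounding and overhead cost at most $CL$ in total. Hence each trial with result $0$ has nonnegative gain, and steps 1–3 together have nonnegative gain.

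In a round that starts at time $t\ge1$, Prover chooses $L$ so that also $n\ge t^2$. After step 3 the average of the whole play is then at least $\lambda-1/t$. This settles plays with infinitely many rounds. If a round has infinitely many trials, each has nonnegative gain, so the limsup is again at least $\lambda$. If Refuter pushes forever in step 4, the average tends to 1. ∎

**Lemma 18.** If $\lambda\in J$ and $\lambda>\alpha$, then Refuter can keep the gain bounded above.

*Proof.* Take $\beta=\lambda$. We ignore overhead, which only lowers the gain. If a word is not loose, some test has $c>\kappa d+H$. For this test, (5) gives
$$V_{\rm test}\le np^{\kappa d}\big(Kp^H-\delta/(2g)\big)\le0 .$$
Only finitely many accepted words are loose. So there is $n_0$ such that all of them have $V_{\rm size}\le0$ whenever $n>n_0$.

*Deposits $n>n_0$.* In every trial Refuter selects a challenge with $V\le0$. By (6), she can answer each bet so that gain plus $V$ does not increase.

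Let $z$ be the gain since the deposit was completed. Then $z+V\le0$ between bets, and $z\le0$ between trials. Since $V\ge-\lambda n$, we have $z\le\lambda n$ at these times. Within a bet the gain first falls and is then monotone, so $z\le\lambda n$ throughout the trials.

The gain of the round so far is $z-\lambda n$, which is therefore never positive. After result $-$ it only falls. After result $+$ it rises to $z+an\le0$. Refuter takes no refund.

*Deposits $n\le n_0$.* Refuter makes no challenge and takes a refund of $\lceil an_0\rceil$ symbols.

In both cases the gain within a round is bounded above by a constant, even if the round never ends. Every completed round has gain at most 0. ∎

*Proof of Theorem 2.* By Lemmas 17 and 18, the limsup value of the game is $\alpha$.

(b) Apply the construction to the sequence $1-q_j$. Replace each weight $w$ by $1-w$, and let Refuter be Max. The liminf value is $1-\limsup(1-q_j)=\liminf q_j$.

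(c) Let Prover be Max, and omit the refund. For $\lambda>\alpha$ there is no loose accepted word. Refuter can then always challenge a test, and the gain is never positive. For $\lambda<\alpha$, Prover uses one fixed, sufficiently long strict word and one fixed deposit. This takes finite memory and a bounded stack. Trials then have bounded length, and both the trials with result $0$ and the completed rounds have nonnegative gain. So the gain is bounded below. All the stated values therefore equal $\alpha$.

(a) Necessity is Lemma 5. For sufficiency, let $\xi=\liminf q_j$ be real, and take an integer $A>|\xi|$. Apply (b) to the sequence $(q_j+A)/(2A)$, clipped to $[\delta,1-\delta]$ for a sufficiently small $\delta$. Then replace the weights $0,1$ by $-A,A$. ∎

*Proof of Corollary 3.* (i) Finiteness of a computably enumerable set is $\Sigma^0_2$-complete. Put $q_j=\delta$ if a new element appears at stage $j$, and $q_j=1-\delta$ otherwise. Apply Theorem 2(b).

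(ii) Min has an optimal strategy, so Max can ensure $\mathrm{MP}>r$ exactly when $\mathrm{val}(G)>r$. This is $\Sigma^0_2$ by Lemma 5 and hard by (i). It follows that $\mathrm{val}(G)\ge r$ is $\Pi^0_3$.

For hardness, use the $\Pi^0_3$-complete question whether all sets in a uniformly enumerable sequence $E_0,E_1,\dots$ are finite. Enumerate at most one new element per stage. Put $q_j=1/2-2^{-i-2}$ if stage $j$ adds an element to $E_i$, and $q_j=1/2$ otherwise. Then $\liminf q_j\ge1/2$ iff every $E_i$ is finite.

(iii) The number $\Omega\in(0,1)$ is the limit of an increasing computable sequence of rationals, so Theorem 2(c) applies. ∎

## References

[A+14] P. A. Abdulla, M. F. Atig, P. Hofman, R. Mayr, K. Narayan Kumar, P. Totzke. Infinite-state energy games. CSL-LICS 2014. arXiv:1405.0628.

[B+17] P. Bouyer, P. Hofman, N. Markey, M. Randour, M. Zimmermann. Bounding average-energy games. FoSSaCS 2017. arXiv:1610.07858.

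[CD13] T. Colcombet, L. Daviaud. Approximate comparison of distance automata. STACS 2013.

[CV17] K. Chatterjee, Y. Velner. The complexity of mean-payoff pushdown games. J. ACM 64(5), 2017. arXiv:1201.2829.

[DGM17] L. Daviaud, P. Guillon, G. Merlet. Comparison of max-plus automata and joint spectral radius of tropical matrices. MFCS 2017. arXiv:1612.02647.

[EM79] A. Ehrenfeucht, J. Mycielski. Positional strategies for mean payoff games. Int. J. Game Theory 8, 1979.

[EY15] K. Etessami, M. Yannakakis. Recursive Markov decision processes and recursive stochastic games. J. ACM 62(2), 2015.

[LN12] B. Lemmens, R. Nussbaum. *Nonlinear Perron–Frobenius Theory*. Cambridge University Press, 2012.

[MH38] M. Morse, G. A. Hedlund. Symbolic dynamics. Amer. J. Math. 60, 1938.

[N90] R. D. Nussbaum. Omega limit sets of nonexpansive maps: finiteness and cardinality estimates. Differential Integral Equations 3, 1990.

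[P66] R. Parikh. On context-free languages. J. ACM 13(4), 1966.

[S03] O. Serre. Note on winning positions on pushdown games with ω-regular conditions. Inform. Process. Lett. 85, 2003.

[SV01] G. Shafer, V. Vovk. *Probability and Finance: It's Only a Game!* Wiley, 2001.

[W01] I. Walukiewicz. Pushdown processes: games and model-checking. Inform. and Comput. 164(2), 2001.
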